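\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{url}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\step}[1]{\smallskip\textsc{#1.}}

\begin{document}
\title{Lax Familial Representability by Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walker, extending a theorem of Diers, showed that a pseudofunctor of
bicategories is lax familial exactly when it has lax generic factorizations
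and its generic cells compose. He deduced this from a characterization of the
lax conical colimits of representables.

Here we obtain both results from one short argument. As indexing category we
take the localization of the bicategory of elements at its opcartesian
morphisms. This involves no choices, and it is functorial before any
hypothesis is imposed. Generic morphisms are the terminal representatives of
the arrows of the localization, and terminality supplies the coherence. The
same construction also gives Walker's spectrum factorization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of Walker's equivalence \cite{Walker} between
\emph{lax familial representability} and \emph{lax generic factorizations}.

\subsection{Familial and lax familial representability}

A functor $T\colon\mathcal{A}\to\mathcal{B}$ is familial if each
$\mathcal{B}(X,T-)$ is a coproduct of representables. By a theorem of Diers
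\cite{Diers}, it is equivalent to ask that each morphism $X\to TC$ be a
generic morphism followed by a morphism in the image of $T$; see also
\cite{WeberGeneric}. Weber \cite{Webfam} studied a two-dimensional version for
2-functors whose domain has a terminal object. Walker treated an arbitrary
pseudofunctor $T\colon\A\to\B$ of bicategories, calling it lax familial when
\[
\B(X,T-)\simeq\int_{\lax}^{m\in\M_X}\A(Pm,-)
\]
for categories $\M_X$ and a diagram $P$ which vary pseudofunctorially with
$X$. He first characterized the pseudofunctors $\A\to\Cat$ having the form on
the right \cite[Theorem 3.12]{Walker}, and then the lax familial
pseudofunctors \cite[Theorem 4.10]{Walker}.

Osmond \cite[\S2.2]{Osmond} later took the factorization conditions as a
definition and developed their consequences. Brown \cite{Brown,BrownTalk}
studied the related free cocompletions under oplax colimits, and their weights.

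\subsection{The problem with indexing by generics}

In dimension one the indexing set has two descriptions. It is a set of chosen
generic elements, and it is also the set of connected components of the
category of elements. Only the second is visibly functorial in $X$.

Walker generalizes the first description: his $\M_X$ consists of lax generic
elements and chosen generic morphisms. Restriction along a 1-cell of $\B$ does
not preserve generic elements, so each reindexing must be followed by a new
factorization. The Grothendieck construction of the result must then be
computed \cite[Definition 4.7 and Lemma 4.9]{Walker}. For the converse, a
given indexing must be identified with this one \cite[Remark 3.14]{Walker}.

We generalize the second description. Our $\M_X$ is obtained from the
bicategory of elements by collapsing the 2-cells and inverting the opcartesian
morphisms. Reindexing is then plain restriction, and the diagram $P$ is found
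by choosing terminal representatives. In the converse direction we never
compare two indexings. We only observe that generic cells are the cartesian
arrows of a Grothendieck construction, which compose. Thus all three of the
steps above disappear.

\subsection{Main results and structure of the paper}

In Section \ref{background} we recall the definitions. We state them for a
pseudofunctor $\B^{\op}\times\A\to\Cat$, so that Walker's two theorems become
one. In Section \ref{generics} we show that generic morphisms are the terminal
objects of the components of hom-categories, and that they represent the
arrows of the localization.

In Section \ref{mainsec} we prove the main result, Theorem \ref{main}.
Walker's theorems are its special cases Corollaries \ref{one} and \ref{two}.
The proof uses only the coherence theorem for bicategories, the Yoneda lemma,
and elementary properties of the Grothendieck construction. The equivalence
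displayed above is understood to be pseudonatural in $X$. Naturality is asked
for in \cite[\S1.3]{Walker} but is not repeated in
\cite[Definition 4.1]{Walker}; Example \ref{needed} shows that the theorem
fails without it.

Section \ref{spectrumsec} is a complement, in which we derive the spectrum
factorization \cite[Theorem 7.15]{Walker} in terms of universal arrows. We do
not revisit the comparison with Weber's definition.

Several ingredients are borrowed. The comparison functor $\Lambda$, the
elements $e_m$ and Lemma \ref{equiv} come from \cite{Walker}, though we prove
everything we need about them. Inverting opcartesian arrows is the classical
way to compute a pseudocolimit of categories \cite{SGA4}; see \cite{DDS} for
diagrams on 2-categories. Lemma \ref{represent} is a standard argument about
localizations \cite{GZ}. As we remember it, Brown's criterion for oplax
weights is also phrased using components of hom-categories, so we claim no
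priority for the viewpoint of Lemma \ref{terminal}. Our contribution is the
use of the localization as the indexing, and the proof which results.

\section{Background}\label{background}

In this section we fix notation for bicategories of elements, and then recall
lax conical colimits of representables. We work in a universe in which all the
given data are small.

\subsection{Modules and their elements}

A \emph{module} is a pseudofunctor $F\colon\B^{\op}\times\A\to\Cat$. The two
cases of interest are $\B=\mathbf{1}$ and $F(X,A)=\B(X,TA)$. We call the
objects $x\in F(X,A)$ \emph{elements}, and write the actions of $\A$ and $\B$
by juxtaposition, as in $axb$.

The categories $F(X,A)$ are the hom-categories from $X$ to $A$ in a bicategory
containing $\A$ and $\B$, the collage of $F$. Every bicategory is biequivalent
to a 2-category with the same objects \cite{MP}, and the notions below are
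invariant under this replacement. We therefore assume that $\A$ and $\B$ are
2-categories and that the given module $F$ is a 2-functor.

\begin{defn}
For $X\in\B$, let $\E_X$ be the 2-category of elements of $F(X,-)$. Its
objects are the elements $x\in F(X,A)$, with $A$ varying. A morphism
$(f,\alpha)\colon x\to y$ is a 1-cell $f$ of $\A$ with an arrow
$\alpha\colon fx\to y$. It is \emph{opcartesian} if $\alpha$ is invertible. A
2-cell $(f,\alpha)\Rightarrow(f',\alpha')$ is a 2-cell
$\nu\colon f\Rightarrow f'$ with $\alpha=\alpha'\cdot\nu x$.
\end{defn}

A 1-cell $b\colon X\to Y$ induces a 2-functor $(-)b\colon\E_Y\to\E_X$ which
preserves opcartesian morphisms. A 2-cell $\beta\colon b\Rightarrow b'$
induces a 2-natural transformation with components
$(1,y\beta)\colon yb\to yb'$. This makes $\E_X$ 2-functorial in $X$.

\subsection{Lax conical colimits of representables}

Let $\M\colon\B^{\op}\to\Cat$ be a pseudofunctor, with action written $b^*$
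and $\beta^*$. The 2-category $\int\M$ has as objects all $m\in\M_X$, with $X$
varying. A morphism from $m\in\M_X$ to $n\in\M_Y$ is a pair
$(b\colon X\to Y,\ u\colon m\to b^*n)$. A 2-cell $(b,u)\Rightarrow(b',u')$ is
a 2-cell $\beta\colon b\Rightarrow b'$ with $u'=\beta^*_n\cdot u$.

We identify the arrows of $\M_X$ with the morphisms over $1_X$, and put
$\bar b=(b,1)\colon b^*n\to n$. Writing $\chi$ and $\chi_0$ for the
constraints of $\M$, we have in $\int\M$
\begin{equation}\label{relations}
u\,\bar b=\bar b\,(b^*u),\qquad
\bar b\,\bar c=\overline{bc}\,\chi,\qquad
1_n=\bar 1\,\chi_0,\qquad
\beta\colon\bar b\Rightarrow\bar{b'}\beta^*_n .
\end{equation}

Now let $P\colon\int\M\to\A$ be a pseudofunctor. The lax conical colimit
\[
L(X,A)=\int_{\lax}^{m\in\M_X}\A(Pm,A)
\]
is a Grothendieck construction. Its objects are the pairs
$(m,\ f\colon Pm\to A)$, and its arrows $(m,f)\to(n,g)$ are the pairs
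$(u\colon m\to n,\ \theta\colon f\Rightarrow g\,Pu)$. The identity is
$(1,\iota)$, where $\iota\colon f\cong f\,P1$. The composite
$(v,\theta')(u,\theta)$ is $(vu,\theta'*\theta)$, where
\[
\theta'*\theta=\bigl(f\Rightarrow g\,Pu\Rightarrow k\,Pv\,Pu\cong k\,P(vu)\bigr).
\]

These categories form a module $L$. The action of $\A$ is by composition. The
action of $\B$ comes from applying $P$ to \eqref{relations}:
\begin{align*}
(n,g)b&=(b^*n,\ g\,P\bar b),\\
(u,\theta)b&=\bigl(b^*u,\ f\,P\bar b\Rightarrow g\,Pu\,P\bar b
  \cong g\,P\bar b\,P(b^*u)\bigr),\\
(n,g)\beta&=\bigl(\beta^*_n,\ g\,P\bar b\Rightarrow g\,P(\bar{b'}\beta^*_n)
  \cong g\,P\bar{b'}\,P\beta^*_n\bigr).
\end{align*}
Its constraints are $(\chi,\ g\,P\bar b\,P\bar c\cong g\,P\overline{bc}\,P\chi)$
and $(\chi_0,\ g\cong g\,P\bar 1\,P\chi_0)$.

\begin{defn}
A module is \emph{lax familial} if it is pseudonaturally equivalent to $L$ for
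some $\M$ and $P$. A pseudofunctor $T\colon\A\to\B$ is \emph{lax familial} if
the module $\B(-,T-)$ is.
\end{defn}

\begin{rem}\label{cartesian}
An arrow $(u,\theta)$ is \emph{cartesian} for the fibration $L(X,A)\to\M_X$
exactly when $\theta$ is invertible. It is an isomorphism exactly when both
$u$ and $\theta$ are. By the formulas above, cartesian arrows are closed under
composition and under the actions of the 1-cells of $\A$ and $\B$.
\end{rem}

\section{Lax generics and localization}\label{generics}

Here we recall Walker's notions of genericity and restate them in terms of
connected components. Throughout this section $X$ is fixed, and the letters
$f,g,h,k$ denote morphisms of $\E_X$.

\begin{defn}[{Walker \cite[Definitions 3.1, 3.4 and 3.6]{Walker}}]
A \emph{lifting} (in full, a strong mixed left lifting) of $f\colon x\to y$
through $g\colon z\to y$ is a pair
$(h\colon x\to z,\ \nu\colon f\Rightarrow gh)$ such that:
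\begin{enumerate}
\item $h$ is subterminal, that is, there is at most one 2-cell
$k\Rightarrow h$ for each $k$;
\item for each pair $(k,\ \psi\colon f\Rightarrow gk)$ there is a 2-cell
$\lambda\colon k\Rightarrow h$ with $g\lambda\cdot\psi=\nu$.
\end{enumerate}
An element $x$ is \emph{lax generic} if each $f\colon x\to y$ has a lifting
through each opcartesian $g\colon z\to y$, with $h$ opcartesian and $\nu$
invertible whenever $f$ is opcartesian. A morphism $f$ out of such an $x$ is
\emph{generic} if $(f,1)$ is a lifting of $f$ through the identity.
\end{defn}

An opcartesian morphism is one of the form $(a,1)$ followed by an isomorphism,
so it is enough to lift through the morphisms $(a,1)$. For $F=\B(-,T-)$ we
therefore recover the lax-generic 1-cells and the generic cells of
\cite[Definitions 4.4 and 4.5]{Walker}.

\begin{rem}\label{criterion}
Suppose that $h$ is terminal in its connected component of $\E_X(x,z)$, that
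$gh$ is terminal in the component of $f$, and that $g$ sends no other
component into that of $f$. Then $h$, with the unique
$\nu\colon f\Rightarrow gh$, is a lifting. Indeed any $k$ as in (2) lies in
the component of $h$, and the required equation is between 2-cells into $gh$.
\end{rem}

The next lemma shows that all liftings out of a lax generic element arise in
this way.

\begin{lem}\label{terminal}
Let $x$ be lax generic. Then:
\begin{enumerate}
\item each component of $\E_X(x,y)$ has a terminal object, and these terminal
objects are exactly the generic morphisms $x\to y$;
\item every opcartesian morphism out of $x$ is generic;
\item for opcartesian $g\colon z\to y$, the functor
$g\circ-\colon\E_X(x,z)\to\E_X(x,y)$ is bijective on components and preserves
generic morphisms.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $f\Rightarrow\hat f$ be a lifting of $f$ through the identity. Thus
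anything which receives a 2-cell from $f$ has a 2-cell to $\hat f$. Given
$f\Rightarrow k$, we get $\hat k\Rightarrow\hat f$. Then $\hat f$ receives a
2-cell from $k$, and so we also get $\hat f\Rightarrow\hat k$. Being
subterminal, $\hat f$ and $\hat k$ are isomorphic. Hence $\hat f$ is constant
up to isomorphism on each component, and is terminal there. If $f$ is generic
we may take $\hat f=f$. The converse is Remark \ref{criterion}.

(2): For opcartesian $f$ the 2-cell $f\Rightarrow\hat f$ is invertible.

(3): Let $f\colon x\to y$ be generic. Its lifting $f\Rightarrow gh$ shows that
the component of $f$ is reached. Let $k$ be any generic morphism with $gk$ in
this component. We must show that $k$ lies in the component of $h$ and that
$gk\cong f$.

The comparison from $(k,1)$ to a lifting of $gk$ through $g$ is invertible,
because its source is terminal in its component and its target is subterminal.
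So $(k,1)$ is itself a lifting of $gk$. Applying its universal property to
$gk\Rightarrow f\Rightarrow gh$ gives a 2-cell $h\Rightarrow k$. Applying it
to any $\psi\colon gk\Rightarrow gk$ gives $\psi=1$. Therefore
$f\Rightarrow gh\Rightarrow gk$ is inverse to $gk\Rightarrow f$.
\end{proof}

\begin{lem}\label{equiv}
An opcartesian morphism $g\colon z\to x$ between lax generic elements is an
equivalence in $\E_X$.
\end{lem}

\begin{proof}
Lifting $1_x$ through $g$ gives an opcartesian $h$ with $gh\cong1$. Lifting
$1_z$ through $h$ gives $k$ with $hk\cong1$. Then $g\cong ghk\cong k$, and so
$hg\cong1$.
\end{proof}

We now define the indexing category. The definition makes sense for every
module.

\begin{defn}\label{spectrum}
Let $\pi_0\E_X$ be the category obtained by replacing each hom-category of
$\E_X$ with its set of components. The \emph{spectrum} $\M^F_X$ is obtained
from $\pi_0\E_X$ by formally inverting the classes of opcartesian morphisms.
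It has the same objects as $\E_X$. We write $[f]$ for the image of a morphism
$f$, and say that $f$ \emph{represents} $[f]$.
\end{defn}

The 2-functoriality of $\E_X$ descends to the localizations. So we have a
2-functor $\M^F\colon\B^{\op}\to\Cat$, with $b^*y=yb$ and
$\beta^*_y=[1,y\beta]$.

\begin{lem}\label{represent}
If $x$ is lax generic, then $\pi_0\E_X(x,y)\to\M^F_X(x,y)$ is bijective. Thus
each arrow $x\to y$ of $\M^F_X$ has a generic representative, and this
receives exactly one 2-cell from every representative of the same arrow.
\end{lem}

\begin{proof}
By Lemma \ref{terminal}(3), the functor $\pi_0\E_X(x,-)$ inverts the
opcartesian morphisms. It therefore extends to a functor
$H\colon\M^F_X\to\mathbf{Set}$, and the maps in question form a natural
transformation $H\to\M^F_X(x,-)$. The element $1_x\in Hx$ gives a natural
transformation in the other direction. Both composites fix $1_x$, so they are
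identities by the Yoneda lemma, applied in $\M^F_X$ and in $\pi_0\E_X$. The
last claim follows from Lemma \ref{terminal}(1).
\end{proof}

\section{Lax familial modules and generic factorizations}\label{mainsec}

We can now prove the main theorem, and read off Walker's two
characterizations.

\begin{thm}\label{main}
For a module $F\colon\B^{\op}\times\A\to\Cat$ the following are equivalent:
\begin{enumerate}
\item $F$ is lax familial;
\item both of the following hold:
\begin{enumerate}
\item every element receives an opcartesian morphism from a lax generic
element;
\item if $x,y,z$ are lax generic, $b,c$ are 1-cells of $\B$, and
$(h,\gamma)\colon x\to yb$ and $(k,\phi)\colon y\to zc$ are generic, then the
pasting
\[
(k,\phi)b\circ(h,\gamma)=(kh,\ \phi b\cdot k\gamma)\colon x\to zcb
\]
is generic.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Fix an equivalence $F\simeq L$, and call an arrow of
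$F(X,A)$ cartesian if its image is. We prove (a), and we prove that \emph{a
morphism $(h,\gamma)$ out of a lax generic element is generic exactly when
$\gamma$ is cartesian}. Condition (b) then follows from Remark
\ref{cartesian}, whose closure properties pass to $F$ by pseudonaturality.

Both claims concern a single $X$, so we may suppose that $F(X,-)=L(X,-)$. Put
$e_m=(m,1_{Pm})$. Since $fe_m=(m,f)$, a morphism from $e_m$ to
$(n,g)\in L(X,A)$ is a triple $(f,\ u,\ \theta\colon f\Rightarrow g\,Pu)$, and
the hom-category is a sum of slices:
\[
\E_X\bigl(e_m,(n,g)\bigr)\cong\sum_{u\colon m\to n}\A(Pm,A)/(g\,Pu).
\]
The terminal objects of the summands are the triples with $\theta$ invertible.
Composition with $(a,1)\colon(n,g)\to(n,ag)$ sends $(f,u,\theta)$ to
$(af,u,a\theta)$. By Remark \ref{criterion}, any
$(f,u,\theta)\colon e_m\to(n,ag)$ therefore has the lifting $(g\,Pu,u,1)$
through $(a,1)$, with $\nu=\theta$. If $(u,\theta)$ is invertible, then so are
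$(u,1)$ and $\theta$. Hence $e_m$ is lax generic, and the morphisms
$(f,1)\colon e_m\to(m,f)$ give (a).

If $(m,f)$ is itself lax generic, then $(f,1)$ is an equivalence by Lemma
\ref{equiv}. So a morphism $(h,\gamma)$ out of $(m,f)$ is terminal in its
component exactly when $(h,\gamma)\circ(f,1)=(hf,\gamma)$ is, that is, when
$\gamma$ is cartesian. Lemma \ref{terminal}(1) gives the second claim.

\medskip
$(2)\Rightarrow(1)$: Take $\M=\M^F$. By (a), choose for each element $m$ an
opcartesian morphism $\varepsilon_m\colon m^\circ\to m$ with $m^\circ$ lax
generic. Let $Pm$ be the object of $\A$ over which $m^\circ$ lies.

\step{The diagram}
For each morphism $s=(b,u)\colon m\to n$ of $\int\M$, use Lemma
\ref{represent} to choose a generic morphism
\[
d_s=(Ps,\delta_s)\colon m^\circ\to n^\circ b
\qquad\text{representing}\qquad
[\varepsilon_nb]^{-1}\cdot u\cdot[\varepsilon_m].
\]
Let $t$ be a morphism out of $n$, and let $\beta\colon s\Rightarrow s'$ be a
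2-cell. There are unique 2-cells
\begin{equation}\label{cells}
d_tb\circ d_s\Rightarrow d_{ts},\qquad
1\Rightarrow d_1,\qquad
(1,n^\circ\beta)\circ d_s\Rightarrow d_{s'},
\end{equation}
since in each case the two sides represent the same arrow. The first two are
invertible, because their sources are generic by (b) and Lemma
\ref{terminal}(2). The underlying 2-cells $Pt\,Ps\cong P(ts)$, $1\cong P1$ and
$P\beta\colon Ps\Rightarrow Ps'$ make $P$ a pseudofunctor $\int\M\to\A$.
Indeed, the two sides of each axiom underlie parallel 2-cells of $\E_X$ into a
generic morphism, and so they are equal. Let $L$ be the module defined by $\M$
and $P$.

\step{The comparison}
For $s\colon m\to n$ over $b$ and $\theta\colon f\Rightarrow g\,Ps$, put
\[
\langle s,\theta\rangle=g\delta_s\cdot\theta m^\circ\colon
fm^\circ\to gn^\circ b .
\]
The fact that \eqref{cells} are 2-cells of $\E_X$, together with the
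interchange law, gives
\begin{equation}\label{rules}
\langle t,\theta'\rangle b\cdot\langle s,\theta\rangle
 =\langle ts,\theta'*\theta\rangle,\quad
\langle1,\iota\rangle=1,\quad
gn^\circ\beta\cdot\langle s,\theta\rangle=\langle s',gP\beta\cdot\theta\rangle.
\end{equation}
By the first two rules, $\Lambda(m,f)=fm^\circ$ and
$\Lambda(u,\theta)=\langle u,\theta\rangle$ define functors
$\Lambda\colon L(X,A)\to F(X,A)$, which are 2-natural in $A$.

\step{Equivalence}
The morphisms $\varepsilon_m$ show that $\Lambda$ is essentially surjective.
Given $\phi\colon fm^\circ\to gn^\circ$, the equation $\Lambda(u,\theta)=\phi$
says that $\theta$ is a 2-cell
\[
(f,\phi)\Rightarrow(g,1)\circ d_u\qquad\text{in }\E_X(m^\circ,gn^\circ).
\]
By Lemmas \ref{represent} and \ref{terminal}(3), the morphisms
$(g,1)\circ d_u$ for $u\colon m\to n$ are terminal objects of the components,
one for each component. So there is exactly one solution $(u,\theta)$, and
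$\Lambda$ is fully faithful.

\step{Pseudonaturality}
For $b\colon X\to Y$ and $(n,g)\in L(Y,A)$, put
\[
\Lambda_b=\langle\bar b,1\rangle=g\delta_{\bar b}\colon
\Lambda((n,g)b)\to\Lambda(n,g)b .
\]
The lifting of $\varepsilon_{nb}$ through $\varepsilon_nb$ is opcartesian,
hence generic, and it represents $[d_{\bar b}]$. It is therefore isomorphic to
$d_{\bar b}$, and so $\Lambda_b$ is invertible. It plainly commutes with the
action of $\A$. The remaining conditions are the rules \eqref{rules} applied
to the four relations \eqref{relations}:
\begin{alignat*}{2}
\Lambda(u,\theta)b\cdot\Lambda_b
 &=\langle u\bar b,\theta*1\rangle&&=\Lambda_b\cdot\Lambda((u,\theta)b),\\
\Lambda_bc\cdot\Lambda_c
 &=\langle\bar b\bar c,1*1\rangle&&=\Lambda_{bc}\cdot\Lambda(\chi,\cong),\\
1&=\langle1_n,\iota\rangle&&=\Lambda_1\cdot\Lambda(\chi_0,\cong),\\
gn^\circ\beta\cdot\Lambda_b
 &=\langle\bar{b'}\beta^*_n,gP\beta\rangle&&=\Lambda_{b'}\cdot\Lambda((n,g)\beta).
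\end{alignat*}
Thus $\Lambda\colon L\to F$ is a pseudonatural equivalence.
\end{proof}

The cases $\B=\mathbf{1}$ and $F=\B(-,T-)$ read as follows.

\begin{cor}[{Walker \cite[Theorem 3.12]{Walker}}]\label{one}
Let $\A$ be a bicategory. A pseudofunctor $\A\to\Cat$ is a lax conical colimit
of representables if and only if every element receives an opcartesian
morphism from a lax generic element, and the generic morphisms between lax
generic elements are closed under composition.
\end{cor}

\begin{cor}[{Walker \cite[Theorem 4.10]{Walker}}]\label{two}
A pseudofunctor of bicategories $T\colon\A\to\B$ is lax familial if and only
if both of the following hold:
\begin{enumerate}
\item[(a)] every $y\colon X\to TC$ is isomorphic to $Tf\cdot x$ for some lax
generic $x\colon X\to TA$ and some $f\colon A\to C$;
\item[(b)] for lax generic $x,y,z$, any generic cells
$Th\cdot x\Rightarrow yb$ and $Tk\cdot y\Rightarrow zc$ paste to a generic
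cell $T(kh)\cdot x\Rightarrow zcb$.
\end{enumerate}
\end{cor}

The following example shows that naturality in $X$ cannot be omitted from the
definition of a lax familial pseudofunctor.

\begin{example}\label{needed}
Let $\B$ have as underlying category the poset
$X\xrightarrow{b}Y\xrightarrow{y}A$. Give $1_A$, $y$ and $yb$ the additive
monoids of 2-cells $\N$, $\N^2$ and $\N$ respectively, and give the other
1-cells only identity 2-cells. Whiskering with $b$ sends $(i,j)$ to $i+j$. The
2-cells of $1_A$ act by addition, in the second coordinate in the case of
$\N^2$. Let $T\colon\A\to\B$ be the inclusion of the full sub-2-category on
$A$.

Let $\M_Y$ be the one-object category $\N$, let $\M_X=\M_A=\mathbf{1}$, and
let all 2-cells act as identities. Let $P$ be constant at $A$. For each
$Z\in\B$ separately we have
\[
\B(Z,T-)\cong\M_Z\times\A(A,-)=L(Z,-).
\]
By the first half of the proof above, $y$ and $yb$ are lax generic. The cell
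$(1,0)\colon y\Rightarrow y$ is generic, while the cell $yb\Rightarrow yb$
given by $1\in\N$ is not. But the latter is the pasting of the former with the
identity cell of $yb$ over $b$, which is generic. So (b) fails.
\end{example}

\section{Factoring through the localization}\label{spectrumsec}

Walker also shows that $T$ is lax familial exactly when it is a right lax
$\mathsf{F}$-adjoint followed by a locally discrete fibration. We deduce this
using the forms of the two notions with which his proof works. A locally
discrete fibration is a projection $V\colon\int\M\to\B$, and the adjoint is
specified by universal arrows
\cite[Definitions 7.7 and 7.8, Proposition 7.9]{Walker}. The constraints of
$T$ and of the pseudofunctor $G$ below are suppressed.

Call a morphism $(b,u)$ of $\int\M$ \emph{tight} if $u$ is invertible, that
is, if it is $V$-cartesian. Let $G\colon\A\to\int\M$ be a pseudofunctor
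sending every 1-cell to a tight one. For $\eta\colon m\to GA$ and
$s\colon m\to GC$, let $K(\eta,s)$ be the comma category of pairs
$(f\colon A\to C,\ \gamma\colon Gf\cdot\eta\Rightarrow s)$. Its terminal
objects are the \emph{universal pairs} for $s$.

\begin{defn}
Such a $G$ is a \emph{right lax $\mathsf{F}$-adjoint} if there is a tight
morphism $\eta_m\colon m\to GA_m$ for each $m$, such that:
\begin{enumerate}
\item[(U1)] every $s\colon m\to GC$ has a universal pair, whose 2-cell is
invertible if $s$ is tight;
\item[(U2)] the identity pair is universal for $\eta_m$, and whiskering by any
$Ga$ preserves universal pairs;
\item[(U3)] for $s\colon m\to n$ and $t\colon n\to p$, universal pairs for
$\eta_ns$ and $\eta_pt$ paste to a universal pair for $\eta_pts$.
\end{enumerate}
\end{defn}

\begin{thm}[{Walker \cite[Theorem 7.15]{Walker}}]
For a pseudofunctor $T\colon\A\to\B$ the following are equivalent:
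\begin{enumerate}
\item $T$ is lax familial;
\item $T=VG$ for a locally discrete fibration $V$ and a right lax
$\mathsf{F}$-adjoint $G$.
\end{enumerate}
\end{thm}

\begin{proof}
For any morphism $r$ of $\int\M$, each 2-cell out of $Vr$ lifts to a unique
2-cell out of $r$. So whenever $T=VG$, we have for $\eta\colon m\to GA$ and
$y\colon X\to TC$, where $X=Vm$,
\begin{equation}\label{sum}
\E_X(V\eta,y)\cong\sum_{s\colon m\to GC,\ Vs=y}K(\eta,s).
\end{equation}

$(1)\Rightarrow(2)$: Use the data $\M^F$, $\varepsilon$, $P$ and $d$ from the
proof of Theorem \ref{main}. Put
\[
GA=1_{TA}\in\M^F_{TA},\qquad Ga=(Ta,[a,1]),\qquad G\nu=T\nu,
\]
and let $\eta_m=(m^\circ,[\varepsilon_m]^{-1})\colon m\to GPm$. The summand of
\eqref{sum} indexed by $s=(y,u)$ consists of the representatives of
$u\cdot[\varepsilon_m]$. By Lemma \ref{represent} it is a component. Hence
universal pairs exist, and they are the generic morphisms. Now (U2) is Lemma
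\ref{terminal}(2) and (3), and (U3) is condition (b). The morphism
$\varepsilon_y\circ d_u$ is a universal pair for $(y,u)$. If $u$ is invertible
then so is $\delta_u=\Lambda(u,1)$, which completes (U1).

$(2)\Rightarrow(1)$: Put $x_m=V\eta_m$. By (U1), the summands of
$\E_X(x_m,y)$ in \eqref{sum} have terminal objects. Composition with
$(a,1)\colon y\to ay$ preserves these by (U2). It acts on indices by
$s\mapsto Ga\cdot s$, which is a bijection because $Ga$ is cartesian. So
liftings out of $x_m$ exist, by Remark \ref{criterion}.

Suppose that $(f,\alpha)\colon x_m\to ay$ is opcartesian. Its index
$Ga\cdot s$ is isomorphic, by $\alpha$, to $Gf\cdot\eta_m$. Hence $s$ is
tight, and the lifting is opcartesian by (U1). Also $(f,\alpha)$ is universal
by (U2), so $\nu$ is invertible. Thus $x_m$ is lax generic.

Every $y\colon X\to TC$ has a tight lift $m\to GC$, so (U1) gives condition
(a). By Lemma \ref{equiv}, every lax generic element is then equivalent to
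some $x_m$, and it suffices to check (b) for these. Since $\eta_n$ is
cartesian, the morphisms $m\to GA_n$ over $x_nb$ are exactly the $\eta_ns$
with $s$ over $b$. So (b) is (U3), and Theorem \ref{main} applies.
\end{proof}

\end{document}
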